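# Sharp thresholds for the order of the transition in mixed cyanide crystals

Claude

*Autonomous unpublished manuscript*

*Key words:* random fields, compressibility, tricritical points

**Abstract.** The order of the ferroelastic transition in Galam's model of $X(CN)_xY_{1-x}$ was known only with either the compressibility or the random fields switched off. It is determined here with both present, for any symmetric field distribution. Two sharp boundaries separate the crystals whose mean field transition is always first order, depends on the fields, or is always continuous. The random field threshold $0.73$ is derived analytically and is shown to be optimal among all symmetric distributions. Random fields are found to be able to drive a first order transition once each halogen traps $1.3$ cyanides, instead of $2.09$. In a compressible crystal, every first order point survives as a volume jump on lattices of large but finite coordination.

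## 1 Introduction

Mixed cyanides $X(CN)_xY_{1-x}$, with $X$ an alkali metal and $Y$ a halogen, are standard examples of orientational glasses [1, 2]. Their ferroelastic transition is lost below a concentration $x_c$. Close to $x_c$ it is first order with chlorine [3] but continuous with bromine [4].

Galam [5, 6] described these facts with a diluted compressible Ising model in which each halogen traps $\alpha$ cyanides in a random field $\pm h$. He examined the mean field free energy in two limits. Without fields, the transition is first order above a concentration $x_L$ [7]. Without compressibility, it can be first order only if the trapped fraction exceeds about $0.73$, a value taken from Kaufman, Klunzinger and Khurana [8]. This led to the condition $\alpha>2.09$, and to the prediction that the bromides, and only they, become continuous. The study of the full free energy was left open.

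Other work on the rigid model uses Landau expansions [9–11] or numerical solutions for particular distributions [12, 13]. The quartic Landau coefficient gives $3/4$ rather than $0.73$, because a distant minimum can preempt the continuous transition. We know of no analytic determination of the true threshold, and of no treatment of the two mechanisms together.

In this paper the free energy is minimized globally, with both mechanisms present and with trapping fields of arbitrary sizes. Three-valued fields are shown to be the most effective in producing a first order transition. The resulting sharp thresholds are derived in Sections 3–6, then collected and applied in Section 7. Section 8 goes beyond mean field theory.

## 2 The free energy

Let $\sigma_i=\epsilon_iS_i$, where $S_i=\pm1$, and $\epsilon_i$ is $1$ with probability $x$ and $0$ otherwise. On $N$ sites of coordination $c$, the Hamiltonian of [5, 6] is

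$$H=-G\sum_{\langle i,j\rangle}\sigma_i\sigma_j-\frac{L}{c^2N}\Big(\sum_{\langle i,j\rangle}\sigma_i\sigma_j\Big)^2-\sum_ih_i\sigma_i, \tag{1}$$

with $G>0$ and $L\ge0$. All the $\epsilon_i$ and $h_i$ are independent.

The trapped fraction is $p=\alpha(1-x)/x$. We take $0<p<1$ and put $q=1-p$. The density of free cyanides is $x_f=qx$. It reaches the percolation threshold $p_c=0.198$ at $x_c=(p_c+\alpha)/(1+\alpha)$.

We call the common distribution of the $h_i$ *admissible* if it is symmetric and $h_i\ne0$ has probability at most $p$. The *trimodal* distribution of [5] takes the values $\pm h$ with probability $p/2$ each, and $0$ otherwise.

Let $\beta=1/k_BT$, and let a bar denote the field average. Measured from its value at $m=0$, the mean field free energy is

$$\mathcal F=\tfrac12cGm^2+\tfrac34Lm^4-xk_BT\,\Gamma\big(\beta cGm+\beta Lm^3\big), \tag{2}$$

where $\Gamma(z)=\overline{\ln\cosh(z+\beta h_i)-\ln\cosh\beta h_i}$. Symmetry and the identity $\cosh(z+a)\cosh(z-a)=\cosh^2a+\sinh^2z$ give

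$$\Gamma(z)=\tfrac12\,\overline{\ln(1+s_i\sinh^2z)},\qquad s_i=\cosh^{-2}\beta h_i . \tag{3}$$

Hence $\Gamma=\chi z^2/2-\xi z^4/12+O(z^6)$, with $\chi=\overline{s_i}\ge q$ and $\xi=\overline{s_i(3s_i-2)}\le\chi$.

We use the reduced variables

$$\mu=\frac mx,\qquad \tau=\frac{k_BT}{xcG},\qquad \lambda=\frac{Lx^2}{cG}=\frac{x^2}{3x_L^2},$$

where $x_L=(cG/3L)^{1/2}$.

The function $\Gamma$ is strictly convex. Let $I(\mu)=\max_z[z\mu-\Gamma(z)]$ for $|\mu|<1$, so that $\mu=\Gamma'(z)$ and $I'(\mu)=z$. Put

$$\Psi(\mu)=\tau I(\mu)-W(\mu),\qquad W(\mu)=\tfrac12\mu^2+\tfrac14\lambda\mu^4 . \tag{4}$$

Let $W^*$ be the Legendre transform of $W$, and consider $W^*(y)-y\mu+\tau I(\mu)$. Its minimum over $y$ is $\Psi$. Its minimum over $\mu$ is $\mathcal F/(x^2cG)$, written in the variable $y=W'(m/x)$. The two free energies therefore have the same minimum and the same minimizers, and we work with $\Psi$.

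The crystal is ordered when $\min\Psi<0$. A transition at the boundary of the ordered region is first order if $\Psi$ has a nonzero minimizer there, and continuous otherwise.

## 3 Beyond the Landau expansion

Fix the distribution of $\beta h_i$. The crystal is ordered exactly when

$$\tau<\tau_c\equiv\sup_{0<\mu<1}\frac{W(\mu)}{I(\mu)} .$$

Letting $\mu\to0$ shows that $\tau_c\ge\chi$. Since $\Psi$ increases once $\tau z>1+\lambda$, only a bounded range of $z$ matters. Thus $\tau_c$ is continuous in the parameters, and every transition has $\tau=\tau_c$.

Define

$$\Lambda(\mu)=\frac{4\chi I(\mu)-2\mu^2}{\mu^4},\qquad \Lambda_*=\inf_{0<\mu<1}\Lambda(\mu), \tag{5}$$

so that $\chi I-W=(\Lambda-\lambda)\mu^4/4$. This gives an exact criterion.

- If $\lambda>\Lambda_*$, then $\tau_c>\chi$. The supremum is reached at some $\mu\ne0$, and the transition is first order.
- If $\lambda<\Lambda_*$, then $\chi I>W$ for all $\mu\ne0$. The transition is continuous and occurs at $\tau=\chi$.

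The expansion $I=\mu^2/2\chi+\xi\mu^4/12\chi^4+\dots$ yields

$$\Lambda_*\le\Lambda(0^+)=\frac{\xi}{3\chi^3}\le\frac1{3q^2}\equiv\lambda_+(p). \tag{6}$$

For $\lambda>\lambda_+$ the transition is therefore first order for all admissible fields.

This bound is sharp. For trimodal fields with $s=\cosh^{-2}\beta h$, Eq. (3) reads

$$\Gamma_{p,s}(z)=\tfrac p2\ln(1+s\sinh^2z)+q\ln\cosh z,\qquad \chi=q+ps. \tag{7}$$

At $s=0$ we have $\mu=qt$ and $I\ge q(t^2/2+t^4/12)$, where $t=\tanh z$. Hence $\Lambda\ge\lambda_+$ at $s=0$.

Now let $\lambda<\lambda_+$. As a function of $(s,z)$, $\Lambda$ is continuous up to $s=0$ and $z=0$. For small $s$ it therefore exceeds $\lambda$ on $0\le z\le(1+\lambda)/q$. Beyond this range $\chi I-W$ increases, so the transition is continuous. Finally $\Gamma\le z^2/2$ gives $\tau_c\le1+\lambda/2$, so a large $h$ does force a small $s$ at the transition.

## 4 Extremal random fields

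Take any admissible distribution, and define $s\in(0,1]$ by $\chi=q+ps$. The variable $s_i$ equals $1$ with weight $q$, and has mean $s$ on the remaining weight $p$. The logarithm in Eq. (3) is concave in $s_i$, so Jensen's inequality gives $\Gamma\le\Gamma_{p,s}$.

The two distributions have the same $\chi$. Consequently $I\ge I_{p,s}$ and $\Lambda\ge\Lambda_{p,s}$. The lowest value of $\Lambda_*$ over all admissible fields is thus

$$\lambda_-(p)=\inf_{0<s\le1,\ z>0}\frac{4(q+ps)\,(z\Gamma_{p,s}'-\Gamma_{p,s})-2\Gamma_{p,s}'^{\,2}}{\Gamma_{p,s}'^{\,4}} . \tag{8}$$

It is non-increasing in $p$, since the admissible class grows with $p$. For $\lambda<\lambda_-$ every transition is continuous.

For $\lambda>\lambda_-$ some trimodal field has a first order point. We check that such a point is actually met on cooling at fixed $h$. Put $a=\beta h$. Then

$$\frac{d(a\chi)}{da}=q-ps\,(2a\tanh a-1),\qquad s\,(2a\tanh a-1)<\tfrac13 . \tag{9}$$

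To prove the inequality, note that its left side has a single maximum, where $a(3\tanh^2a-1)=2\tanh a$. At that point $\tanh^2a>0.76$, and the value is $(1-\tanh^4a)/(3\tanh^2a-1)<1/3$.

We claim that there is an $a_1>0$ with $\tau_c(a_1)>\chi(a_1)$ and with $a\chi$ increasing on $[0,a_1]$.

- For $p\le3/4$, Eq. (9) shows that $a\chi$ increases everywhere. Any $a_1>0$ with $\Lambda_*<\lambda$ will do.
- For $p>3/4$, let $a_0$ correspond to $s=1/3$, where $\xi=q-p/3<0$. If $a\chi$ increases on $[0,a_0]$, take $a_1=a_0$. Otherwise let $a_1<a_0$ be the first zero of its derivative. Since $2a<3\tanh a$ on $(0,a_0]$, this zero satisfies $q<ps(2-3s)$, so again $\xi<0$. Equation (6) then gives $\Lambda_*<0\le\lambda$.

Choose $\eta=h/xcG$ strictly between $a_1\chi(a_1)$ and $a_1\tau_c(a_1)$. The crystal is ordered at $\beta h=a_1$. Any transition at a higher temperature has $a<a_1$ and $a\tau_c(a)=\eta>a\chi(a)$. It is therefore first order.

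## 5 The rigid crystal

We now find the sign of $\lambda_-$. By Legendre duality, $\Lambda_*\ge0$ if and only if $\Gamma(z)\le\chi z^2/2$ for all $z$. With $D(z)=z^2-2\ln\cosh z>0$,

$$2\Gamma_{p,s}-\chi z^2=p\big[\ln(1+s\sinh^2z)-sz^2\big]-qD(z). \tag{10}$$

The bracket is concave in $s$. Its maximum lies at $s(z)=z^{-2}-\sinh^{-2}z\in(0,1)$ and equals

$$U(z)=w-1-\ln w,\qquad w=z^2/\sinh^2z .$$

Hence $\lambda_-<0$ exactly when $p>p_*$, where

$$p_*=\frac1{1+\kappa},\qquad \kappa=\max_{z>0}\frac{2\ln(\sinh z/z)-1+z^2/\sinh^2z}{z^2-2\ln\cosh z}. \tag{11}$$

For $p<p_*$, Eq. (10) gives $\Gamma\le\chi z^2/2-(1-p/p_*)D/2$. Use the trial value $z=\mu/\chi\le1/q$ in the definition of $I$. This gives $\Lambda\ge2(1-p/p_*)D(z)/z^4$, which is bounded away from zero. Thus $\lambda_->0$ for $p<p_*$.

The maximum in Eq. (11) is unique. Differentiation gives

$$\psi\equiv\frac{U'}{D'}=\frac{1-w}{z\tanh z}=\frac{\cosh z\,(\sinh^2z-z^2)}{z\sinh^3z}.$$

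In the last fraction, the coefficients of $z^{2n}/(2n)!$ in the numerator and denominator are, for $n\ge2$,

$$b_n=\frac{9^n-1}4-2n(2n-1),\qquad d_n=\frac{n(9^n-9)}6 .$$

We have $b_2/d_2=1/3$ and $b_3/d_3=19/45$. For $n\ge3$,

$$\frac{b_n}{d_n}=\frac3{2n}\Big(1-\frac{8n(2n-1)-8}{9^n-9}\Big)$$

lies between $3/(2n+2)$ and $3/(2n)$, so it decreases.

For any constant $k$, the sequence $b_n-kd_n$ thus changes sign at most twice. By Descartes' rule, an entire series has no more positive zeros than its coefficients have sign changes [14]. So $\psi=k$ has at most two roots, and $\psi$ rises from $1/3$ to a single maximum before falling to $0$.

The slope of $U/D$ has the sign of $\psi D-U$. This function vanishes at $z=0$, has derivative $\psi'D$, and is negative at large $z$. It changes sign exactly once, at a point $z_*$ where $U/D=\psi$.

At $z=1.79$ and $z=1.80$, $U/D$ equals $0.367153$ and $0.367155$, while $\psi$ equals $0.367385$ and $0.367147$. Hence $1.79<z_*<1.80$. Since $(U/D)'=(\psi-U/D)D'/D$ is below $5\times10^{-4}$ in size on this interval,

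$$\kappa\simeq0.36716,\qquad p_*\simeq0.7314 . \tag{12}$$

For $L=0$ and $p>p_*$, the trimodal first order points form a single window in $\beta h$. Indeed, the $z$ with $U/D>q/p$ form an interval. For each of them, the $s$ that make Eq. (10) positive form an interval containing $s(z)$. The union of these intervals is connected because $s(z)$ is continuous. The window opens at $s(z_*)\simeq0.193$, that is at $k_BT\simeq0.41\,xcG$ and $h\simeq0.60\,xcG$. This agrees with the range $0.55$–$0.65$ quoted in [5] for $x=1$.

## 6 Tricritical points

Write $\chi(s)=q+ps$ and $\xi(s)=q+ps(3s-2)$. By Eq. (6),

$$\lambda_-\le\lambda_t\equiv\min_{0\le s\le1}\frac{\xi(s)}{3\chi(s)^3}.$$

The derivative of this ratio has the sign of $-3ps^2+2(3-p)s-5q$. This quadratic is negative at $s=0$ and equals $1$ at $s=1$. The minimum is thus at $s=(3-p-R)/3p$, and

$$\lambda_t(p)=\frac{2(3-2p-R)}{p\,(6-4p-R)^2},\qquad R=\sqrt{16p^2-21p+9}. \tag{13}$$

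We show that no distant minimum improves on this value when $p\le3/5$.

Put $t=\tanh z$, $u=t^2$ and $r=s/(1-u+su)\in(0,1]$. Then

$$\mu=t\chi(r),\qquad s=\frac{r(1-u)}{1-ru},\qquad z=t\Big(1+\frac u3+u^2A\Big),\qquad A=\int_0^1\frac{v^4\,dv}{1-uv^2}.$$

Substitution gives the identity

$$\chi(s)z-\mu=\frac{t^3}3\,\xi(r)+\frac{t^5B}{1-ru},\qquad B=(q+pr-ru)A-pr(1-r)\Big(r+\frac13\Big). \tag{14}$$

We claim that $B\ge0$. This is clear for $r=1$. Since $B$ is non-increasing in $p$, it remains to treat $r<1$ and $p=3/5$, where

$$5B=(2+3r)(1-ku)A-r(1-r)(3r+1),\qquad k=\frac{5r}{2+3r}.$$

Define the real number $n$ by $2n+5=5r/(1-r)$. Then $k=(2n+5)/(2n+7)$ and $n+5=5/(2-2r)$. The Cauchy–Schwarz inequality gives

$$\frac1{(n+5)^2}=\Big(\int_0^1v^{4+n}dv\Big)^2\le A\int_0^1v^{4+2n}(1-uv^2)\,dv=\frac{(1-ku)A}{2n+5}.$$

Therefore $(1-ku)A\ge\frac45r(1-r)$, and $5B\ge\frac35r(1-r)^2\ge0$.

Since $\xi(r)\ge3\lambda_t\chi(r)^3$, Eq. (14) now gives $\chi I'(\mu)\ge\mu+\lambda_t\mu^3$. Integrating from $0$ yields $\Lambda\ge\lambda_t$. Thus

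$$\lambda_-(p)=\lambda_t(p)\qquad\text{for } p\le3/5 . \tag{15}$$

The equality cannot hold all the way to $p_*$, because $\lambda_t$ stays positive up to $p=3/4$.

## 7 Results

The condition $\lambda>\lambda_+$ is the same as $x_f>x_L$. We have therefore proved the following classification for the free energy (2).

1. **If $x_f>x_L$, the transition is first order for every admissible field distribution.**
2. **If $x^2<3x_L^2\lambda_-(p)$, it is continuous for every admissible field distribution.**
3. **Strictly between these limits both orders occur.** Some trimodal fields give a first order transition on cooling, and all strong enough ones give a continuous transition.

The function $\lambda_-$ is given by Eq. (8) for all $p$, and by the closed form (13) for $p\le3/5$. It is positive exactly when $p<p_*\simeq0.7314$.

In case 2 the transition temperature solves $k_BT=xcG\,\overline{\cosh^{-2}\beta h_i}$. The solution is unique, since Eq. (9) gives $d(\beta\chi)/d\beta\ge q-p/3>0$.

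The two limits of [5] are recovered as $p\to0$ and at $L=0$. For $L=0$, fields can produce a first order transition at $x_c$ when $\alpha>p_*p_c/(1-p_*-p_c)\simeq2.05$, and cannot for smaller $\alpha$.

However, the pure crystals have first order transitions, so $x_L<1$. Taking $G$ and $L$ as constants of the host, as in [5], we then have $\lambda>x^2/3$ at every concentration. Compressibility never becomes negligible, and this has three consequences.

**The trapping threshold is lower.** For $\alpha\ge1.3$ we have $x_c>0.651$, and $p>0.695$ at $x_c$. Then

$$\lambda_-(p)\le\lambda_t(0.695)<0.139<0.141<x_c^2/3<\lambda .$$

Suitable fields therefore make the transition first order at $x_c$, whatever the value of $x_L<1$. This covers $Na(CN)_xBr_{1-x}$, with $\alpha=1.99$, for which [5] excluded the effect. The other mixtures are listed in the Table.

**The potassium compounds constrain $x_L$.** For the bromide at $x_c$, we have $p=0.682$ and $\lambda_t=0.161$. Its transition can be continuous for all fields only if $x_L>0.89$.

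For the chloride, $p=0.4$ corresponds to $x=0.897$, well above $x_c$. There $\lambda_-=0.3071$ by Eq. (15). If $x_L\ge0.94$, the transition at this concentration is continuous for all fields, and so does not remain first order down to $x_c$. The two conclusions of [5] for potassium thus require

$$0.89<x_L<0.94 .$$

**Complete freezing cannot distinguish the halogens.** At $x_c$ every mixture has $x_f=p_c$. For very strong fields, the order is then decided by the sign of $x_L-p_c$, which depends only on the host. Within the model, the observed contrast between chlorine and bromine needs trapping fields of finite strength.

## 8 Discussion

Reference [5] noted that mean field first order transitions of random field models are in doubt at finite range, and appealed to staggered fields. We show that for $L>0$ and large $c$, independent fields suffice to produce a volume jump.

Take periodic boxes of $\mathbb Z^d$, with any $d\ge1$ and any symmetric translation invariant set of $c$ neighbours. Fix $x$, $T$, $L>0$ and the fields, and vary $J=cG$. Let $P$ be the adjacency matrix divided by $c$. The interaction energy is $-N(Je/2+Le^2/4)$, where $e=\sigma\cdot P\sigma/N$. In the harmonic model behind Eq. (1), the volume change is proportional to $e$ [7].

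Let $g_c(K)$ be the limiting quenched free energy per site of the rigid model with $cG=K$, measured from $K=0$. Define

$$g(K)=\min_y\big[|K|y^2/2-xk_BT\,\Gamma(\beta|K|y)\big].$$

For $K\ge0$ the product trial state gives $g_c\le g$. For the opposite bound we use a low rank approximation, in the spirit of [15, 16]. See [17] for a related result with long range interactions.

Let $\Pi$ project on the eigenvalues of $P$ whose modulus exceeds $\theta<1$. Since $\operatorname{tr}P^2=N/c$, its rank is at most $N/c\theta^2$. The ball of radius $\sqrt N$ in its range has a net of mesh $\sqrt{\theta N}$ with at most $e^{N\ell}$ points, where $\ell=\ln(3/\sqrt\theta)/c\theta^2$. For each $\sigma$, the net point $v$ nearest to $\Pi\sigma$ satisfies

$$|\sigma\cdot P\sigma|\le|\Pi\sigma|^2+\theta N\le2v\cdot\sigma-|v|^2+2\theta N .$$

Summing over the spins gives

$$\frac{Z(K)}{Z(0)}\le e^{\beta|K|\theta N}\sum_ve^{X_v-\beta|K||v|^2/2},\qquad X_v=\sum_i\epsilon_i\ln\frac{\cosh\beta(|K|v_i+h_i)}{\cosh\beta h_i}.$$

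The mean of each exponent in the sum is at most $-\beta Ng(K)$. The terms of $X_v$ are independent and bounded by $\beta|Kv_i|$. By Hoeffding's inequality, the expected maximum over the net of the centred $X_v$ is at most $\beta|K|N\sqrt{2\ell}$. With $\theta=c^{-1/4}$ we obtain

$$g_c(K)\ge g(K)-\delta_c,\qquad \delta_c=|K|\theta+k_BT\ell+|K|\sqrt{2\ell}=O\big(c^{-1/4}\sqrt{\ln c}\big). \tag{16}$$

A Gaussian integral removes the $e^2$ term. Laplace's method then gives the compressible free energy,

$$f_c(J)=\min_K\Big[g_c(K)+\frac{(K-J)^2}{4L}\Big]. \tag{17}$$

Since $g_c$ is $\frac12$-Lipschitz, the minimizers satisfy $|K-J|\le L$. The one-sided derivatives of $f_c$ are $-e/2$, with $e=(K-J)/L$ at the extreme minimizers.

Replacing $g_c$ by $g$ gives the mean field problem. Its minimizers are $K=J+Lm^2$, with $m$ an equilibrium order parameter. By Eq. (16) and the bound $g_c\le g$, every lattice minimizer minimizes the mean field problem to within $\delta_c$.

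Let $J_*$ be a mean field first order point. Since $\Psi$ is analytic, there is a smallest positive equilibrium value $m_1$ at $J_*$. Raising $J$ subtracts a multiple of $m^2$ from the free energy in the form (4). So $m=0$ for $J<J_*$, and $|m|\ge m_1$ for $J>J_*$.

Fix a small $\delta>0$. For large $c$, compactness gives two facts:

- For $|J-J_*|\le\delta$, no lattice minimizer has $e$ in $[\delta,m_1^2-\delta]$.
- The minimizers lie below this gap at $J_*-\delta$, and above it at $J_*+\delta$.

The values of $J$ with a minimizer below the gap form a closed set, and so do those with a minimizer above it. These two sets cover the interval, so they meet.

**For all large enough $c$, the free energy $f_c$ is therefore non-differentiable within $\delta$ of $J_*$, with a jump in $e$ of at least $m_1^2-2\delta$.**

For $p>p_*$ and suitable fields, this applies however small $L>0$ is. It does not conflict with the rounding theorem for $d\le2$ [18], because the elastic term has infinite range. The statement concerns the volume. It does not assert orientational long range order, and we do not claim that $c=12$ is large enough.

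## 9 Conclusion

Compressibility and random fields cannot be treated separately in this model. Fields of moderate strength lower the compressibility needed for a first order transition from $1/3$ to $\lambda_-(p)$. Strong fields raise it to $1/3q^2$. No symmetric distribution goes beyond either limit.

The prediction that every bromide is protected against a first order transition at $x_c$ therefore fails for sodium. For potassium and rubidium it needs a condition on $x_L$. Among the bromides, $Na(CN)_xBr_{1-x}$ is thus the natural candidate for such a transition.

The value of $x_c$ has been taken from [5], and transitions between two ordered states have not been classified. For $3/5<p<p_*$, we have the exact formula (8) but no closed form.

## References

[1] U. T. Höchli, K. Knorr and A. Loidl, Adv. Phys. **39**, 405 (1990).

[2] K. Binder and J. D. Reger, Adv. Phys. **41**, 547 (1992).

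[3] J. Z. Kwiecien, R. C. Leung and C. W. Garland, Phys. Rev. B **23**, 4419 (1981).

[4] K. Knorr, A. Loidl and J. K. Kjems, Phys. Rev. Lett. **55**, 2445 (1985).

[5] S. Galam, J. Non-Cryst. Solids **235–237**, 570 (1998); arXiv:cond-mat/9901012.

[6] S. Galam, arXiv:cond-mat/9702133.

[7] Y. Shapir and S. Galam, Physica A **224**, 669 (1996).

[8] M. Kaufman, P. E. Klunzinger and A. Khurana, Phys. Rev. B **34**, 4766 (1986).

[9] A. Aharony, Phys. Rev. B **18**, 3318 (1978).

[10] S. Galam and J. L. Birman, Phys. Rev. B **28**, 5322 (1983).

[11] D. C. Mattis, Phys. Rev. Lett. **55**, 3009 (1985).

[12] O. R. Salmon, N. Crokidakis and F. D. Nobre, arXiv:0812.2585.

[13] I. A. Hadjiagapiou, arXiv:1304.6855.

[14] G. Pólya and G. Szegő, *Problems and Theorems in Analysis II*, Part V (Springer, 1976).

[15] A. Basak and S. Mukherjee, Probab. Theory Relat. Fields **168**, 557 (2017).

[16] R. Eldan, arXiv:1811.11530; F. Augeri, arXiv:1903.08021.

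[17] J. Tsuda and H. Nishimori, arXiv:1402.1581.

[18] M. Aizenman and J. Wehr, Commun. Math. Phys. **130**, 489 (1990).

**Table.** Behaviour at $x_c$ for $x_L<1$, with $\alpha$ taken from [5]. "No" means that some trimodal fields make the transition first order.

| $XCN/Y$ | $\alpha$ | $x_c$ | $p$ at $x_c$ | Continuous for all admissible fields? |
|---|---|---|---|---|
| RbCN/Br | 0.46 | 0.451 | 0.561 | Yes if $x_L>0.51$, no if $x_L<0.50$ |
| KCN/Br | 1.12 | 0.622 | 0.682 | Only if $x_L>0.89$ |
| NaCN/Br | 1.99 | 0.732 | 0.729 | No |
| RbCN/Cl | 3.12 | 0.805 | 0.754 | No |
| KCN/Cl | 3.48 | 0.821 | 0.759 | No |
| NaCN/Cl | 5.68 | 0.880 | 0.775 | No |
| KCN/I | 8.79 | 0.918 | 0.784 | No |
| NaCN/I | 15.74 | 0.952 | 0.792 | No |
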